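\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rem}{\mathrm{rem}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Integrability of cup products]{Integrability of cup products in $A_\infty$-cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of any characteristic, we determine which cup polynomials in the derivatives of a family of $A_\infty$-structures can always be integrated to formal deformations. For even parameters the integration is possible over every commutative ring. With odd parameters, a product of two distinct odd classes requires all denominators, while longer products require at most powers of two. The deformations induce bijections of Maurer--Cartan spaces. For families of differential graded algebras we give both the deformation and the bijection in closed form.
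\end{abstract}

\maketitle

\section{Introduction}

Deformations of $A_\infty$-algebras describe interactions in string field theory and in higher-spin gravity. They are usually hard to construct, since a first-order deformation meets an infinite sequence of obstructions. Sharapov and Skvortsov \cite{SS} found a large unobstructed class, the \emph{inner deformations}, whose directions are cup products of the derivatives of a given family. Their main theorem concerns a one-parameter family of differential graded algebras (DGA's) with differential $\partial$ of degree $-1$. It integrates any linear combination of the cocycles
\begin{equation}\label{Dn}
\Delta_n(a_1,\ldots,a_n)=(a_1\cdot a_2)'\cdot\partial a_3\cdots\partial a_n
\end{equation}
to a minimal $A_\infty$-structure, and it deforms the solutions of $a\cdot a=0$ to Maurer--Cartan (MC) elements. The prime denotes the derivative of the product with respect to the parameter. The proof solves a differential equation, so that \cite{SS} and its sequel \cite{SSC} are confined to characteristic zero.

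In this paper, we find out which denominators are really needed. Let $k$ be a commutative ring and let $m$ be a formal family of $A_\infty$-structures with parameters $t_1,\ldots,t_n$ of arbitrary degrees; odd parameters anticommute and square to zero. Attach to $t_i$ a letter $p_i$ of degree $2-|t_i|$. A \emph{cup polynomial} is a finite homogeneous sum
$$
\Delta=\sum_P c_P(t)\,P\,,\qquad P=p_1^{a_1}\cdots p_n^{a_n}\neq1\,,\qquad c_P\in k[[t]]\,,
$$
with no bound on the exponents of odd letters. Replacing $p_i$ by $\partial m/\partial t_i$ and products by cup products gives a cocycle $\Delta[m]$. We call $\Delta$ \emph{integrable for $m$} if there is a family
$$
\tilde m=m+s\Delta[m]+O(s^2)\,,\qquad |s|=2-|\Delta|\,.
$$
For odd $\Delta$ we have $s^2=0$ and there is nothing to prove, so let $\Delta$ be even. Call $P$ \emph{essential} if $c_P$ remains nonzero when the odd parameters are set to zero. Essential monomials are even, and for an even monomial we put
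$$
\Lambda_P=\begin{cases}
\Z&\text{if every odd letter has an even exponent in $P$,}\\
\Q&\text{if $P$ has exactly two odd factors and they are distinct,}\\
\Z[\frac12]&\text{otherwise.}
\end{cases}
$$
Our main result is as follows.

\begin{theorem}\label{Th1}
Let $\Delta$ be an even cup polynomial over a commutative ring $k$.
\begin{itemize}
\item[(a)] If $k$ is a $\Lambda_P$-algebra for each essential $P$, then $\Delta$ is integrable for every family over every $k$-algebra, by a universal formula in braces. In particular, there is no condition on $k$ if all parameters are even.
\item[(b)] If $m$ is locally finite, this deformation is accompanied by a bijection $a\mapsto a+O(s)$ between the MC spaces of $m$ and $\tilde m$ over $k[[t,s]]$.
\item[(c)] The converse of \textup{(a)} holds if $k$ is a field. For $\Delta=P$ it holds over every $k$.
\end{itemize}
\end{theorem}

As in \cite{SS}, families need not be flat. We also let the $k$-algebras be graded by even integers; part (c) uses this to accommodate parameters of arbitrary degrees. We do not decide the converse for general polynomials over rings other than fields.

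The situation of \cite[Theorem 1.1]{SS} admits a closed solution.

\begin{theorem}\label{Th2}
Let $(A[[t]],\cdot,\partial)$ be a family of DGA's over any commutative ring, with $|t|=0$ and $\partial$ of degree $-1$. Let $f=\sum_{n\geq2}c_n(t)q^{n-2}$ be a polynomial in $q$. Denote by $\ast$, $D$, and $\hat a$ the results of the substitution $t\mapsto t+sf(t,q)$ in the product, the differential, and an element $a$. Let $\rem_c$ be the remainder of right $\ast$-division by $q-c$. Then
\begin{equation}\label{closed}
\bar m(a)=\rem_{Da}(a\ast a)\,,\qquad a\in A_1[[t,s]]\,,
\end{equation}
defines by polarization a minimal $A_\infty$-structure deforming the product in the direction $\sum c_n\Delta_n$. The map $a\mapsto\rem_{D\hat a}(\hat a)$ is a bijection from the solutions of $a\cdot a=0$ in $A_1[[t,s]]$ onto the MC space of $\bar m$.
\end{theorem}

For even parameters we prove in addition that our construction gives all universal deformations up to equivalence, and that the commutator of two inner deformation flows is the canonical Poisson bracket in $(t,p)$ modulo coboundaries. The latter answers, at the level of cohomology, the question raised in \cite[Sec. 4.2]{SS}.

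Let us mention one special case. Commuting derivations $D_i$ of an algebra with product $\mu$ define the family $\mu+\sum t_iD_i$ with odd parameters. Over $\Q$, the cocycle $D_1\cup D_2$ is integrated by the exponential formula \cite{G}, and by (c) there is no substitute for this formula in any positive characteristic. By contrast, $D_1\cup D_2\cup D_3\cup D_4$ is integrable in every odd characteristic. This is the hardest case of the theorem.

Several ingredients have antecedents. For an algebra extended by itself as a bimodule and the cocycle $\Delta_3$, a tree formula with integer coefficients is given in \cite{SSA}, and the map of MC elements is studied in \cite{SSF}. Deforming a resolution by a central element and transferring the result is the method of \cite{SSD}. Higher obstructions in positive characteristic appear in \cite{GS}. Binary deformation formulas are closely related to multiplicative $2$-cocycles of the additive group, studied in \cite{SeSu,H}, from which we borrow the use of the Artin--Hasse series. Our trees are those of Kontsevich and Soibelman \cite{KS}, and the calculation of their cohomology is a form of bar--cobar duality for brace algebras, cf. \cite{Y}. The parity argument for even parameters parallels one used for $E_2$-ring spectra \cite{CM}.

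Sec. 2 fixes conventions and introduces a complex of universal formulas, whose cohomology is computed in Sec. 3. Sec. 4 contains the proofs of both theorems and ends with the obstructed examples required for (c).

\section{$A_\infty$-algebras, braces, and trees}

For a graded $k$-module $V$ put $W=\prod_{j\geq0}\mathrm{Hom}(V^{\otimes j},V)$; we call $j$ the \emph{arity}. Products and power series are taken degreewise, and $\pm$ in a formula with braces is the Koszul sign. The brace $A\{B_1,\ldots,B_j\}$ is the sum of all order-preserving insertions of the $B$'s into $A$. We write $A\circ B=A\{B\}$ and denote its graded commutator by $[A,B]$. The braces satisfy the pre-Jacobi identities \cite{GV}
\begin{equation}\label{preJ}
\begin{split}
&A\{A_1,\ldots,A_i\}\{B_1,\ldots,B_j\}\\
&\qquad=\sum\pm A\{B_1,\ldots,A_1\{B,\ldots\},\ldots,A_i\{B,\ldots\},\ldots,B_j\}\,,
\end{split}
\end{equation}
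where the $B$'s are distributed in all ways that keep their order.

An $A_\infty$-structure is an element $m=m_0+m_1+\cdots\in W$ of degree $1$ with $m\circ m=0$. It is \emph{minimal} if $m_0=m_1=0$. An associative product on $V[-1]$ is identified with $m_2(u,v)=(-1)^{|u|}u\cdot v$. The cup product $A\cup B=(-1)^{|A|}m\{A,B\}$ is associative and graded commutative on the shifted cohomology of $[m,\,\cdot\,]$, see \cite{GV,SS}; the homotopies involved have integer coefficients. Repeated cup products are performed from left to right.

For any odd $m$, Eq. (\ref{preJ}) gives the Bianchi identity $[m,m\circ m]=0$. Hence, if $m\circ m=s^Ne+O(s^{N+1})$, then $e$ is a cocycle for $m|_{s=0}$. Its class is the \emph{obstruction}: the error can be removed by changing the coefficient of $s^N$ in $m$ iff this class is zero. An element $g=O(s)$ of degree zero defines a coalgebra automorphism with components $\mathrm{id}+g$. This \emph{gauge transformation} takes $m$ to the structure $m'=m+[m,g]+O(g^2)$ determined by
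\begin{equation}\label{gauge}
m'+g\circ m'=m+m\{g\}+m\{g,g\}+\cdots\,.
\end{equation}

Let $R=k[[t_1,\ldots,t_n]]$ and write a family as $m=\sum t^\alpha m^\alpha$, where $\alpha$ runs over the multi-indices with $\alpha_i\leq1$ for odd $t_i$. Call a pair $(\alpha,j)$ \emph{stable} unless $\alpha=0$ and $j\leq1$. Getzler's derived structure \cite{Getz} has the following version for families:
\begin{equation}\label{M}
\begin{gathered}
M^0_0=0\,,\qquad M^0_1=[m^0,\,\cdot\,]\,,\\
M^\alpha_j(A_1,\ldots,A_j)=m^\alpha\{A_1,\ldots,A_j\}\quad\text{for stable $(\alpha,j)$}\,.
\end{gathered}
\end{equation}
This is a family of $A_\infty$-structures on $W$. Indeed, $M=L-Q$, where $L=m\{\cdots\}$ in all arities and $Q$ has the two components $Q_0=m^0$ and $Q_1(A)=(-1)^{|A|}A\circ m^0$. By (\ref{preJ}), each of $L\circ L$, $Q\circ Q$, and $[L,Q]$ vanishes.

\begin{definition}
Let $U$ be the free $k$-module on the planar rooted trees whose vertices are labelled by multi-indices, so that the label and the number of children of each vertex form a stable pair. A vertex labelled $\alpha$ has degree $1-|t^\alpha|$ and \emph{weight} $\alpha$. The sum of the components of a weight is the \emph{total weight}.
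\end{definition}

There are finitely many such trees of each weight. For stable $(\alpha,j)$, let $M^\alpha_j:U^{\otimes j}\to U$ graft $j$ trees onto a new root labelled $\alpha$. Put $M^0_0=0$ and $M^0_1=d$, where $d$ is defined by the equations $(M\circ M)^\alpha_j=0$ for stable $(\alpha,j)$. They express $dM^\alpha_j(u_1,\ldots,u_j)$ through the $du_i$ and graftings, and so determine $d$ recursively. Finally, define $\ev_m:U\to W$ by
$$
\ev_m M^\alpha_j(u_1,\ldots,u_j)=m^\alpha\{\ev_mu_1,\ldots,\ev_mu_j\}\,.
$$

\begin{proposition}\label{taut}
The operations $M$ form a family of $A_\infty$-structures on $U$; in particular, $d^2=0$. For every family $m$ we have $\ev_m(du)=[m^0,\ev_mu]$. For the family $(U,M)$ itself, the evaluation is injective.
\end{proposition}

\begin{proof}
By construction $M\circ M=d^2$. The Bianchi identity says that $d^2$ is a derivation of all graftings, including the nullary ones, whence $d^2=0$. The second claim follows by induction on trees, since (\ref{M}) satisfies the equations that define $d$. The nullary component of $\ev_Mu$ is $u$, which proves the third.
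\end{proof}

For $u$ of weight $\alpha$, the second claim uses only the equations $(m\circ m)^\beta=0$ with $\beta\leq\alpha$.

Read as a rule for grafting trees, (\ref{preJ}) defines braces on $U$ that are respected by every $\ev_m$. By injectivity, an identity holds in $U$ as soon as it holds after evaluation on all families. We identify $p_i$ with the one-vertex tree labelled by the $i$-th unit multi-index, and cup monomials with the corresponding binary trees. Thus $P$ has degree $|P|-1$ in $U$.

For $X\in R\otimes U$, let $X[m]\in W[[t]]$ be the evaluation of $X$ on $m(t+\tau)$, regarded as a family with parameters $\tau$. Only Taylor coefficients enter here, so no division is required.

\begin{definition}
A \emph{universal deformation} is an element $X=\sum_{N\geq1}s^NX_N$ of degree $1$, with $X_N\in R\otimes U$ and $s$ even, such that $dX+X\circ X=0$. Equivalently, $m+X[m]$ is a family whenever $m$ is. Several parameters $s$ are treated likewise.
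\end{definition}

Universal deformations can be composed. Applying first $X$ and then $Y$ and expanding by (\ref{preJ}) produces only stable trees, so the result is a universal deformation. It equals $X+Y$ up to terms involving both $X$ and $Y$. Gauge transformations with $g\in s(R\otimes U)[[s]]$ also act on universal deformations, because the two unstable terms in (\ref{gauge}) combine into $dg$.

\section{Universal $A_\infty$-cohomology}

Let $S$ be the graded commutative algebra on generators $x_i$ of degree $1-|t_i|$, polynomial in the even generators and exterior in the odd ones. It is a Hopf algebra with primitive $x_i$. The $x_i$ act by derivations on the graded dual algebra $\Gamma$ of $S$. If $\mu$ is the product of $\Gamma$, then
\begin{equation}\label{basic}
\mu+\textstyle\sum t_ix_i
\end{equation}
is a family. Let $C$ be the span of the cochains $f_1\cup\cdots\cup f_j$ on $\Gamma$, where $j\geq1$ and the $f_i$ lie in the augmentation ideal of $S$. These are polydifferential operators with constant coefficients. The module $C$ is closed under braces and under $d=[\mu,\,\cdot\,]$. By the Leibniz rule it is, up to a shift, the reduced cobar complex of $S$. We write $H^j(C)$ for its cohomology in arity $j$, so that $H^j(C)=\mathrm{Ext}^j_\Gamma(k,k)$ for $j\geq1$.

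\begin{proposition}\label{qis}
Evaluation on \textup{(\ref{basic})} is a surjective quasi-isomorphism $U\to C$.
\end{proposition}

\begin{proof}
The $x_i$ generate $C$ under $\circ$ and $\cup$, which gives surjectivity.

Both $U$ and $C$ carry families $M$, the latter by (\ref{M}). Extend $M$ to a coderivation of the tensor coalgebra. It makes $R^\ast\otimes T(U)$ and $R^\ast\otimes T(C)$ into complexes, where $R^\ast$ is the $R$-module with $k$-basis $e_\alpha$ dual to $t^\alpha$. Give $e_\alpha$ weight $\alpha$. We claim that both complexes are acyclic in nonzero weights.

The first has the subcomplex $e_0\otimes U$. In nonzero weights, a complement is spanned by $e_\alpha\otimes u_1\otimes\cdots\otimes u_j$ with $(\alpha,j)$ stable. The component of the differential from the complement to the subcomplex sends this element to $\pm e_0\otimes M^\alpha_j(u_1,\ldots,u_j)$. It is bijective, so the complex is the cone of an isomorphism.

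For the second, use the standard quasi-isomorphism $\eta:S\to T(C)$ from a connected coalgebra to the bar construction of its cobar construction. The map $\eta$ intertwines multiplication by $x_i$ with the coefficient of $t_i$ in the coderivation $M$. Indeed, both composites are coderivations along $\eta$, and both project to the map $S\to C$, $f\mapsto x_if$. Hence our complex is quasi-isomorphic to $R^\ast\otimes S$ with differential $\sum t_i\otimes x_i$. This Koszul complex is acyclic in nonzero weights over any ring.

Suppose now that $U\to C$ is a quasi-isomorphism in all weights below $\alpha$. In weight $\alpha$, divide the two complexes by $e_0\otimes U$ and $e_0\otimes C$, and filter the quotients by the weight in $R^\ast$ and the tensor length. The graded pieces are tensor products of finite free complexes of lower weights. So the quotients are quasi-isomorphic, and the five lemma completes the induction.
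\end{proof}

\begin{proposition}\label{coh}
\textup{(i)} If all parameters are even, then $H(U)$ is the free $k$-module on the cup monomials. In particular, it lies in odd degrees.

\textup{(ii)} If all parameters are odd and $k=\F_\ell$ with $\ell$ an odd prime, then $H(C)$ is the augmentation ideal of
$$
\bigotimes_{i=1}^n\Big({\textstyle\bigwedge}[\xi_{i,0},\xi_{i,1},\ldots]\otimes\F_\ell[\zeta_{i,1},\zeta_{i,2},\ldots]\Big)\,.
$$
Here $\xi_{i,e}=x_i^{\ell^e}$ has arity $1$, the reduction $\zeta_{i,e}$ of the integral cochain $\ell^{-1}d(x_i^{\ell^e})$ has arity $2$, and both have total weight $\ell^e$.

\textup{(iii)} If all parameters are odd and $k=\Z[\frac12]$, then a class in $H^j(C)$ of total weight different from $j$ is zero provided that its reductions modulo all odd primes are zero.
\end{proposition}

\begin{proof}
In (i), $\Gamma$ is an exterior algebra, and its Ext-algebra is polynomial on the classes of the $x_i$. In (ii), $C$ is the reduced cochain complex of the additive group $\mathbb G_a^n$, and the statement is the standard description of its cohomology \cite[Part I, Ch. 4]{J}.

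The Bockstein derivation kills $\xi_{i,0}$ and sends $\xi_{i,e}$ to $\zeta_{i,e}$ for $e\geq1$. Its cohomology is therefore spanned by products of the $\xi_{i,0}$, for which arity equals total weight. In the remaining arities and weights, the finitely generated $\Z[\frac12]$-module $H^j(C)$ must be a direct sum of cyclic groups of prime order. Since $H^j(C)/\ell$ embeds into the cohomology modulo $\ell$, (iii) follows.
\end{proof}

\section{Inner deformations over a commutative ring}

\subsection{Integration of monomials}
Call an even monomial $P$ of weight $\alpha$ \emph{universally integrable} if there is a universal deformation with $X_1=P$ and $X_N\in U$ of weight $N\alpha$. By (\ref{gauge}), this depends only on the class of $P$. The property survives base change and the addition of parameters. It also survives even shifts of the degrees $|t_i|$, which merely regrade the weight components of $U$.

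\begin{proposition}\label{even}
If all parameters are even, every monomial is universally integrable over $\Z$. For arbitrary parameters, a product of universally integrable even monomials is universally integrable.
\end{proposition}

\begin{proof}
The obstructions have even degree, so the first claim follows from Proposition \ref{coh}(i). For the second, compose universal deformations along $P_1,\ldots,P_l$ with independent parameters $s_1,\ldots,s_l$. These are even, and the derivatives with respect to them at the origin are the $P_i$. Evaluate the formula for the monomial $p_1\cdots p_l$ on this $l$-parameter family. The result is a universal deformation along $P_1\cup\cdots\cup P_l$.
\end{proof}

\begin{proposition}\label{odd}
Let all parameters be odd. Then $p_1^2$ is universally integrable over $\Z$, $p_1p_2$ over $\Q$, and $p_1\cdots p_4$ and $p_1\cdots p_6$ over $\Z[\frac12]$.
\end{proposition}

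\begin{proof}
We may take $|t_i|=1$. It suffices to solve $dX+X\circ X=0$ in $C$. Indeed, if a solution is lifted to $U$ order by order, the error at each step is a cocycle in the kernel of $U\to C$, which is acyclic by Proposition \ref{qis}.

A bidifferential operator with symbol $F(x,y)$ is associative when
\begin{equation}\label{twist}
F(x,y)F(x+y,z)=F(y,z)F(x,y+z)\,.
\end{equation}
For $p_1p_2$ take $F=\exp(sx_1y_2)$. For $p_1^2$, recall that the Artin--Hasse series $E_\ell(x)=\exp\sum_{e\geq0}x^{\ell^e}/\ell^e$ has coefficients in $\Z_{(\ell)}$. The series $E_2(x)e^{-x}$ is even. Since $\Q=\Z_{(2)}+\Z[\frac12]$, we can choose the coefficients of $h\in1+x^4\Z_{(2)}[[x^2]]$ successively so that $g=E_2(x)e^{-x}h$ has coefficients in $\Z[\frac12]$. Then
$$
F=\frac{g(x+y)}{g(x)g(y)}=1+xy+\cdots
$$
satisfies (\ref{twist}). As $e^{-x}$ cancels, its coefficients lie in $\Z[\frac12]\cap\Z_{(2)}=\Z$. All its terms have even degree, and $F(s^{1/2}x,s^{1/2}y)$ is the required deformation.

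For $p_1\cdots p_r$ with $r$ even, the obstruction of order $N$ has weight $(N,\ldots,N)$ and arity $(r-2)N+3$. Its arity and total weight differ, so by Proposition \ref{coh}(iii) we may work over $\F_\ell$ with $\ell$ odd. Apart from $\xi_{i,0}$, which occurs at most once in a monomial, each generator has arity at most $\frac23$ of its total weight. The cohomology of weight $(N,\ldots,N)$ therefore has arity at most $r(2N+1)/3$. For $r=6$ this is $4N+2<4N+3$, and all obstructions vanish. The case $r=4$ is treated in the next subsection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}\textup{(a)}]
By composition, it suffices to treat one term $c_PP$. An inessential term is a sum of terms $t_icP$ with $t_i$ odd, and $X=st_icP$ is a universal deformation because $t_i^2=0$. For an essential term it suffices to integrate $P$ and substitute $sc_P$ for the parameter.

If $\Lambda_P=\Z$, then $P$ is a product of even letters and squares of odd letters. If $\Lambda_P=\Q$, it is a product of even letters and one pair of odd letters. Let $\Lambda_P=\Z[\frac12]$. If an odd letter is repeated, then $P$ is a coboundary by graded commutativity. Otherwise its odd letters split into groups of four and six. Propositions \ref{even} and \ref{odd} cover all these cases.
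\end{proof}

\subsection{Four odd factors}
The count of arities fails for $r=4$ and $\ell=3$. We show instead that the obstruction is additive in each of the four factors. To remove its dependence on lower-order choices, we impose a symmetry analogous to the parity condition on star products \cite{BFFLS}.

For $f\in C$ of arity $j$ and total weight $w$, put
$$
(\sigma f)(v_1,\ldots,v_j)=\pm(-1)^{w+j-1}f(v_j,\ldots,v_1)
$$
with the Koszul sign of the reversal. The same formula gives $\sigma\mu=\mu$, and
$$
\sigma(A\{B_1,\ldots,B_j\})=\pm(\sigma A)\{\sigma B_j,\ldots,\sigma B_1\}\,.
$$
Thus the involution $\sigma$ respects $d$ and $\circ$, while $-\sigma$ is a graded anti-automorphism of the cup product. The generators $\xi_{i,e}$ and $\zeta_{i,e}$ have odd weight and symmetric symbols, so $-\sigma$ fixes them. Hence
\begin{equation}\label{sigma}
\sigma=-1\quad\text{on $H(C)$ over $\F_\ell$.}
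\end{equation}
On $U$, for parameters of either parity, let $\sigma$ reflect a tree and multiply it by $(-1)^w$ and the Koszul sign. This too respects $\circ$ and $d$, as the rules defining them are invariant under reflection.

We let $\sigma$ change the sign of every formal parameter and call its invariants \emph{symmetric}. Evaluation on a symmetric family, such as (\ref{basic}), commutes with $\sigma$. Since $2$ is invertible, each correction in an order-by-order construction can be projected onto the appropriate eigenspace. Therefore symmetric solutions in $C$ have symmetric lifts to $U$. Likewise, for even parameters the class of $P=p_1\cdots p_l$ has a symmetric universal deformation, which starts with $(P-\sigma P)/2$.

An \emph{$N$-jet} is a symmetric element $F=\mu+sF_1+\cdots+s^NF_N$ with $F\circ F\equiv0 \bmod s^{N+1}$, where $F_j\in C$ has total weight $4j$ and arity $2j+2$. The number $n$ of variables is arbitrary. An $(N-1)$-jet $F$ extends to an $N$-jet iff its obstruction $o(F)\in H^{2N+3}(C)$ vanishes.

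\begin{proposition}\label{four}
Over $\F_\ell$ with $\ell$ odd, $o(F)=0$ for every $(N-1)$-jet $F$ and every $N\geq2$.
\end{proposition}

\begin{proof}
We use induction on $N$. Since $\sigma o(F)=(-1)^No(F)$, Eq. (\ref{sigma}) settles the case of even $N$. Let $N$ be odd. Below, ``jet'' means $(N-1)$-jet. By the induction hypothesis, every $1$-jet extends to a jet.

\emph{Step 1. For jets $F$ and $G$ there is a jet $F\boxplus G$ with $o(F\boxplus G)=o(F)+o(G)$. If $G\equiv\mu \bmod s^j$ and $j<N$, then $F\boxplus G\equiv F+s^jG_j \bmod s^{j+1}$.}

Lift $G-\mu$ to a symmetric $Y\in sU[s]$ with $dY+Y\circ Y\equiv s^Ne \bmod s^{N+1}$. The image of $e$ in $C$ represents $o(G)$. The $x_i$ commute with all of $C$, so $F+\sum t_ix_i$ is a symmetric family modulo $s^N$. Let $\ev$ be the evaluation on it and put $F'=F+\ev Y$. As $Y$ is divisible by $s$, we have $[F,\ev Y]\equiv\ev(dY) \bmod s^{N+1}$. Consequently,
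$$
F'\circ F'\equiv F\circ F+s^N\ev(e)\mod s^{N+1}\,.
$$
Define $F\boxplus G$ by truncating $F'$. This changes the obstruction cocycle only by a coboundary.

\emph{Step 2. Let $2\leq j<N$, and let $z$ be a cocycle of total weight $4j$ and arity $2j+2$ with $\sigma z=(-1)^jz$. Then there is a jet $G=\mu+s^jz+\cdots$ with $o(G)=0$.}

By Step 1, the cocycles for which this holds form a subspace. It contains the coboundaries: if $z=dy$, we may take $s^jy$ symmetric and use it to gauge transform $\mu$. For even $j$ we are then done by (\ref{sigma}).

Let $j$ be odd, and consider a cohomology monomial with $a$ factors $\xi$ and $b$ factors $\zeta$. Its arity gives $a+2b=2j+2$, and its total weight shows that $a+b$ is even. Hence $a$ and $b$ are even, and $a$ is divisible by $4$. The monomial is thus a product $c_1\cdots c_l$ in which each $c_\nu$ is either a $\zeta$ or a product of four $\xi$'s.

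Each $c_\nu$ is tangent to a symmetric deformation of $\mu$ in a parameter $u_\nu$, defined modulo $u_\nu^N$. For $\zeta_{1,1}$ take, up to the sign of the parameter, the symbol
$$
\frac{E_\ell(\lambda x+\lambda y)}{E_\ell(\lambda x)E_\ell(\lambda y)}\,,
$$
which is a series in $u=\lambda^\ell$. For $\xi_{1,0}\cdots\xi_{4,0}$ use the induction hypothesis. The other cases follow by substitutions $x_i\mapsto x_{i'}^{\ell^e}$. These are Hopf algebra homomorphisms preserving the parity of the weight, so they respect braces, $\mu$, and $\sigma$.

The construction of Step 1, with independent parameters, combines these deformations into a symmetric family defined modulo $(u_1^N,\ldots,u_l^N)$. Evaluate on it the symmetric universal deformation of $p_1\cdots p_l$, with parameter $u$. Its coefficient of $u^i$ has weight $(i,\ldots,i)$. By the remark after Proposition \ref{taut}, we obtain a symmetric deformation of $\mu$ modulo $u^N$ tangent to $c_1\cdots c_l$. All these constructions are homogeneous in weight and degree. Now put $u=s^j$. The result is symmetric because $j$ is odd, and its obstruction of order $N$ vanishes because $jN>N$.

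\emph{Step 3. The obstruction is an additive function of the class of $F_1$.}

Suppose that two jets $F$ and $F'$ agree modulo $s^j$, where $2\leq j<N$. Then $z=F'_j-F_j$ is a cocycle as in Step 2. The jet $F\boxplus G$ has the same obstruction as $F$ and agrees with $F'$ modulo $s^{j+1}$. Iterating, we see that $o(F)$ depends only on $F_1$. The dependence is additive by Step 1, and coboundaries are unobstructed by (\ref{gauge}). The resulting function $o$ on cohomology commutes with linear substitutions of the $x_i$.

\emph{Step 4. This function is zero.}

The cohomology of total weight $4$ and arity $4$ is spanned by products of four distinct $\xi_{i,0}$. So it suffices to treat $c=\xi_{1,0}\cdots\xi_{4,0}$ with $n=4$. Choosing the jet homogeneous in each variable, we see that $o(c)$ has weight $(N,N,N,N)$. The substitution $x_i\mapsto x_i+x_i'$ induces the coproduct for which the $\xi_{i,e}$ and $\zeta_{i,e}$ are primitive. By Step 3, $o(c)$ is primitive in each of the four tensor factors of Proposition \ref{coh}(ii).

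The primitive elements of one factor are spanned by the $\xi_{i,e}$, of arity $1$, and the powers $\zeta_{i,e}^{\ell^b}$, of arity $2\ell^b\equiv2 \bmod 4$. The arity of $o(c)$ is $2N+3\equiv1 \bmod 4$. Each of its monomials must therefore consist of three $\xi$'s and a power $\zeta_{i,e}^N$. This power has total weight at least $\ell N>N$, which is impossible. Thus $o(c)=0$.
\end{proof}

Over $\Z[\frac12]$, start with the $1$-jet given by $(P-\sigma P)/2$, which is cohomologous to $P=p_1\cdots p_4$. By Propositions \ref{four} and \ref{coh}(iii) it extends to all orders, with $F_N$ of weight $(N,N,N,N)$. This completes the proof of Proposition \ref{odd}.

\subsection{Deformation of MC elements}
A family is \emph{locally finite} if each $m^\alpha$ has components in only finitely many arities. Then $m(a)=\sum_jm_j(a,\ldots,a)$ is defined for all $a\in V[[t,s]]$ of degree zero, and the solutions of $m(a)=0$ form the \emph{MC space}. Universal deformations preserve local finiteness, since each order involves finitely many trees. Theorem \ref{Th1}(b) is contained in the next statement.

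\begin{proposition}
Let $X$ be a universal deformation, $m$ a locally finite family, and $\tilde m=m+X[m]$. There is a bijection $\Phi(a)=a+O(s)$ of the degree zero part of $V[[t,s]]$ such that $m(a)=0$ iff $\tilde m(\Phi(a))=0$.
\end{proposition}

\begin{proof}
Enlarge $U$ to $U'$ by allowing leaves with new labels $\mathsf a^\alpha$, $\alpha\neq0$, of weight $\alpha$ and degree $-|t^\alpha|$. Define $M$ as before, and define $d\mathsf a^\alpha$ by requiring $M(\mathsf a)=0$ for $\mathsf a=\sum t^\alpha\mathsf a^\alpha$. Again $M\circ M=d^2$ is a derivation of the graftings. It kills the new leaves, because each term of $(M\circ M)(\mathsf a)$ contains $M(\mathsf a)$. Hence $M$ is a family on $U'$.

The complex $U'$ is acyclic. To see this, filter it by the number of vertices. The part of $d$ preserving this number replaces a leaf $\mathsf a^\alpha$ by the ordinary leaf labelled $\alpha$. Every tree has a leaf, so the associated graded complex is a sum of nonempty tensor products of contractible two-term complexes.

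Consider the $A_\infty$-structure $\tilde M=M^0+\ev_MX$ on $(R\otimes U')[[s]]$. It has an MC element $\mathsf b=O(s)$: at each order the error in $\tilde M(\mathsf b)=0$ is $d$-closed by the Stasheff identities, and hence exact.

Given $a$, regard it as a nullary cochain and form the family
$$
\nu=\sum_{j\geq0}m(t+\tau)\{\underbrace{a,\ldots,a}_j\}
$$
on $V[[t,s]]$ with parameters $\tau$. This twisting by $a$ commutes with braces. We have $\nu^0_0=m(a)$, and $\nu(a(t+\tau)-a(t))$ is the value of $m(a)$ at $t+\tau$. Let $e_a:U'\to V[[t,s]]$ send the graftings to the corresponding components of $\nu$, and $\mathsf a^\alpha$ to the coefficient of $\tau^\alpha$ in $a(t+\tau)$. Put $\Phi(a)=a+e_a\mathsf b$. This is a bijection, since $\Phi-\mathrm{id}$ is an $s$-adic contraction.

The expression $\tilde M(\mathsf b)-d\mathsf b$ is built from $\mathsf b$ by graftings only. Therefore
$$
\tilde m(\Phi(a))=m(a)+\nu^0_1e_a\mathsf b+e_a(\tilde M(\mathsf b)-d\mathsf b)=m(a)+(\nu^0_1e_a-e_ad)\mathsf b\,.
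$$
Suppose that $m(a)\equiv0 \bmod s^j$. Then all the equations defining $d$ hold for $\nu$ modulo $s^j$, so $\nu^0_1e_a\equiv e_ad \bmod s^j$. As $\mathsf b=O(s)$, we get $\tilde m(\Phi(a))\equiv m(a) \bmod s^{j+1}$. Both implications follow by induction on $j$.
\end{proof}

\subsection{The Lie algebra of inner deformations}
In this subsection all parameters are even and $k$ is arbitrary. Take $k[p_1,\ldots,p_n]$ as an algebra over itself, with product $\mu$. For any series $\varphi(t)$ of degree $2$, adding the nullary cochain $\varphi1$ to $\mu$ gives a family. Every tree evaluates on it to a nullary cochain, and every coboundary evaluates to zero. A cup polynomial $G$ evaluates to $G(t,\partial\varphi/\partial t)$. Define the \emph{symbol} of $X\in R\otimes U$ as
$$
X[\mu+\varphi1]\in R[p]\,,\qquad\varphi=\textstyle\sum p_it_i\,.
$$

An odd cocycle $X$ defines a vector field $m\mapsto X[m]$ on the space of families. The commutator of two such fields is $[\![X,Y]\!]=X\triangleright Y-Y\triangleright X$, where $X\triangleright Y\in R\otimes U$ is given by
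$$
Y[m+\epsilon X[m]]=Y[m]+\epsilon\,(X\triangleright Y)[m]\,,\qquad\epsilon^2=0\,.
$$

\begin{proposition}
\textup{(i)} If $X[m]$ is a cocycle for all families, then $X$ is cohomologous to a unique cup polynomial, namely its symbol.

\textup{(ii)} If $X$ and $Y$ are odd cocycles with symbols $F$ and $G$, then $[\![X,Y]\!]$ is a cocycle with symbol
$$
\sum_i\Big(\frac{\partial F}{\partial t_i}\frac{\partial G}{\partial p_i}-\frac{\partial F}{\partial p_i}\frac{\partial G}{\partial t_i}\Big)\,.
$$

\textup{(iii)} The symbol is a bijection from the gauge classes of universal deformations onto the degree $2$ elements of $sR[p][[s]]$ that vanish at $p=0$.
\end{proposition}

\begin{proof}
Part (i) follows from Propositions \ref{taut} and \ref{coh}(i), since a cup polynomial is its own symbol.

The cocycle condition for $Y$ on $m+\epsilon X[m]$ gives $d(X\triangleright Y)=-[X,Y]$. This is symmetric in $X$ and $Y$, so the commutator is a cocycle. On the test family, $X$ changes $\varphi$ to $\varphi+\epsilon F$. By (i), the value of $Y$ there is $G(t,p+\epsilon\,\partial F/\partial t)$, which proves (ii).

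To realize a prescribed symbol, correct its coefficient of $s^j$ for $j=1,2,\ldots$ by composing with a deformation from Theorem \ref{Th1}(a) whose parameter is $s^j$. Gauge transformations preserve the symbol, because the test family has no nullary cochains of even degree. Finally, let two deformations have the same symbol and agree modulo $s^j$. Their difference at order $j$ is a cocycle with zero symbol, hence a coboundary, and a gauge transformation of order $s^j$ removes it. These transformations converge $s$-adically, proving (iii).
\end{proof}

\subsection{Minimal deformations of DGA's}
We now prove Theorem \ref{Th2}; the argument is independent of the preceding ones. Put $E=A[[t]][q][[s]]$ with $|q|=|s|=0$. The substitution $a\mapsto\hat a$ is a $k[q][[s]]$-linear automorphism of $E$ that carries $(\cdot,\partial)$ to $(\ast,D)$. Thus $(E,\ast,D)$ is a DGA, and its operations are linear in $t$, $q$, and $s$.

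Let $c\in E_0$ be independent of $q$ modulo $s$. Every $e\in E$ has a unique expression
\begin{equation}\label{div}
e=\rem_c(e)+qb-b\ast c\,,\qquad\rem_c(e)\in A[[t,s]]\,,\quad b\in E\,.
\end{equation}
Modulo $s$ this is division by a monic polynomial, and the general case follows by $s$-adic iteration.

Form the Ore extension $B=E\oplus E\theta$, where
$$
|\theta|=-1\,,\qquad\theta^2=0\,,\qquad\theta a=(-1)^{|a|}a\theta+Da\,.
$$
It is associative because $D$ is a derivation with $D^2=0$. Since $q$ is central, the formula $\delta(a+b\theta)=-(-1)^{|b|}qb$ defines a differential of degree $1$ on the algebra $B$. Let $\iota:A[[t,s]]\to B$ be the inclusion and put
$$
\pi(a+b\theta)=a|_{q=0}\,,\qquad h(a+b\theta)=-(-1)^{|a|}\,\frac{a-a|_{q=0}}q\,\theta\,.
$$
Then $\delta h+h\delta=1-\iota\pi$. By the homotopy transfer theorem \cite{Mar}, the recursion
$$
I=\iota-h\,m_2(I\otimes I)\,,\qquad\bar m=\pi\,m_2(I\otimes I)\,,
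$$
in which $m_2$ is the product of $B$, defines a minimal $A_\infty$-structure on $A[[t,s]]$. At $s=0$ the image of $\iota$ is a subalgebra, so $\bar m$ reduces to the original product.

Assign the auxiliary degrees $1$ to $q$ and $-L$ to $s$, where $L=\max(1,\deg_qf)$. Multiplication does not raise this degree and $h$ lowers it. Hence only finitely many arities of $I$ and $\bar m$ contribute at each order in $s$.

For $\omega=a+b\theta\in B_1$ we have
\begin{equation}\label{curv}
\delta\omega+\omega^2\equiv a\ast a-(qb-b\ast Da)\mod E\theta\,.
\end{equation}
Let $a\in A_1[[t,s]]$ and $\omega=\sum I_j(a,\ldots,a)$. Then $\omega=a-h(\omega^2)$, so the left side of (\ref{curv}) is congruent to $\pi(\omega^2)=\bar m(a)$. Comparison with (\ref{div}) gives (\ref{closed}).

To polarize, tensor $A$ with the free associative algebra on $z_1,\ldots,z_n$ modulo words of length greater than $n$, where $|z_i|=1-|a_i|$. For $a=\sum z_i\otimes a_i$, the coefficient of $z_1\cdots z_n$ in (\ref{closed}) is $\bar m_n(a_1,\ldots,a_n)$ up to the Koszul sign. The same convention supplies the signs suppressed in (\ref{Dn}). Now $a\ast a=a\cdot a+s(a\cdot a)'f+O(s^2)$, and modulo $s$ the remainder of $eq^j$ is $e\cdot(\partial a)^j$ for $e\in A[[t,s]]$. The first-order term of $\bar m$ is therefore $\sum c_n\Delta_n$.

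Let $Z$ be the set of solutions $\omega=a+b\theta\in B_1$ of $\delta\omega+\omega^2=0$ that lie in $A[[t]]$ modulo $s$. We claim that those with $a$ independent of $q$ correspond bijectively to the MC elements of $\bar m$. For such $a$, the right side of (\ref{curv}) vanishes iff $\bar m(a)=0$ and $b$ is the quotient in (\ref{div}), which is $O(s)$. In that case $\Omega=\delta\omega+\omega^2$ has the form $r\theta$. Modulo $E\theta$, the identity $\delta\Omega+[\omega,\Omega]=0$ reads $qr-r\ast Da=0$. So $r=0$ by the uniqueness in (\ref{div}), as claimed.

The group of elements $\gamma=1+g\theta$ with $g\in sE_1$ acts on $Z$ by $\omega'\gamma=\gamma\omega-\delta\gamma$. Modulo the left ideal $E\theta$ this reads
$$
a'=a-(qg-g\ast Da)\,.
$$
By (\ref{div}), each orbit contains exactly one point with $a'$ independent of $q$, and then $a'=\rem_{Da}(a)$. The MC space of $\bar m$ is thus the set of orbits. Finally, the substitution $a\mapsto\hat a$ identifies the algebra $B$, the set $Z$, and the group constructed for $f=0$ with those constructed for $f$. For $f=0$ the MC equation is $a\cdot a=0$. This gives the bijection of Theorem \ref{Th2} and completes its proof.

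\subsection{Examples}
It remains to prove Theorem \ref{Th1}(c). If a ring is not a $\Lambda_P$-algebra, then one of its residue fields is not either. So let $k$ be a field of characteristic $\ell>0$, and let $P$ be an essential monomial of $\Delta$ for which $k$ is not a $\Lambda_P$-algebra.

Let $K\supset k$ be an infinite field and let
$$
A=K[y_1,\ldots,y_r]/(y_1^\ell-1,\ldots,y_r^\ell-1)
$$
be the group algebra of $G=(\Z/\ell)^r$. It has the commuting derivations $D_i=y_i\partial/\partial y_i$, with $D_i^\ell=D_i$. Choose $r$ of the odd parameters, numbered $t_1,\ldots,t_r$, and constants $b_i\in K$ for the even ones. Consider the family
$$
m=\mu+\sum_{i=1}^rt_iD_i+\sum_{t_i\ \mathrm{even}}t_ib_i1
$$
over $K[v,v^{-1}]$, $|v|=2$. We suppress the powers of $v$ that make it homogeneous. It substitutes $b_i$ for the even letters of $\Delta$, $D_i$ for the chosen odd letters, and zero for the other odd letters.

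Suppose that $\tilde m$ integrates $\Delta$, and set all odd parameters to zero. We may assume that $\tilde m-m$ is \emph{normalized}, that is, vanishes when an argument equals $1$. Indeed, normalized cochains are closed under braces, and $[m,\,\cdot\,]$ acts on them as $[\mu,\,\cdot\,]$. Their inclusion into $W[[t]]$ is a quasi-isomorphism at $t=0$, and hence $t$-adically. The first-order term is already normalized, so gauge transformations of orders $s^2,s^3,\ldots$ normalize the rest.

\emph{Odd characteristic.} Here $P$ has exactly two odd factors, say $p_1$ and $p_2$, and we take $r=2$. Choose the $b_i$ so that the total coefficient $\lambda\in K[[t]]$ of $D_1\cup D_2$ in $\Delta[m]$ is nonzero. Since $A$ is finite-dimensional, we may extend scalars to the fraction field of $K[[t]]$. By parity, $\tilde m$ has components of even arity only. The commutator of its binary product $\ast$ starts, up to a sign absorbed in $\lambda$, with
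$$
s\{a,b\}=s\lambda(D_1a\,D_2b-D_2a\,D_1b)\,.
$$
Only the scalars are central for this bracket. Therefore, if $w_j$ is the first non-scalar coefficient of $w=\sum s^iw_i$, then the commutator $\mathrm{ad}_w$ has the nonzero leading term $s^{j+1}\{w_j,\,\cdot\,\}$.

The Stasheff identity of arity $1$ says that $\tilde m_0$ commutes with everything, so it is a scalar. As $\tilde m_4$ is normalized, the identity of arity $3$ then says that $\ast$ is associative. We can now use the relation $(\mathrm{ad}_{y_1})^\ell=\mathrm{ad}_w$ with $w=y_1^{\ast\ell}$, familiar from quantization in positive characteristic \cite{BK}. Its left side has the leading term $s^\ell(\lambda y_1D_2)^\ell=s^\ell\lambda^\ell D_2$. Hence $\lambda^\ell D_2=\{w_j,\,\cdot\,\}$. Applying this to $y_2$ gives $D_1w_j=\lambda^{\ell-1}$. But $D_1$ is diagonal in the monomial basis and kills $1$, so its image contains no nonzero scalar. This is a contradiction.

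\emph{Characteristic two.} Here some odd letter has an odd exponent in $P$, and we use all the odd parameters. The cochains that preserve the $G$-grading of $A$ form a direct summand of the Hochschild complex. It is the complex of group cochains, and $\circ$ acts on it as Steenrod's product $\cup_1$, see \cite{GV}. Its cohomology is the polynomial ring on the classes $\chi_i$ of the $D_i$. For a suitable choice of the $b_i$, the class of $\Delta[m]$ is a polynomial $F\in K[[t]][\chi]$ with $\partial F/\partial\chi_i\neq0$ for some $i$.

The first obstruction is the $\cup_1$-square of $F$. This operation is additive on cohomology, squares the scalars, and equals $\mathrm{Sq}^{j-1}$ on $H^j(G,\F_2)$. By the Cartan formula the obstruction is
$$
\sum_i\chi_i\Big(\frac{\partial F}{\partial\chi_i}\Big)^2\,.
$$
In the $i$-th summand only $\chi_i$ has odd exponents, so the summands cannot cancel. The obstruction is nonzero, and this contradiction completes the proof of Theorem \ref{Th1}.

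\end{document}
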